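\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\pr}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathbb G}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\wh}{\widehat}
\newcommand{\T}{^{\mathrm T}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sd}{sd}

\title{Exact Inference for Fr\'echet Mean Sets\\ under a Lower Curvature Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On every compact finite-dimensional Alexandrov space, and hence on every closed Riemannian manifold and every Kendall shape space, we give one confidence set for the entire Fr\'echet mean set that needs no assumption on the distribution. Its coverage is at least $1-\alpha-O(n^{-1/7})$ uniformly over all laws, and tends to exactly $1-\alpha$ at every law other than a point mass. The critical value is at most of the order of the square root of the dimension, however large the mean set. Its square converges to a chi-squared quantile whenever the mean is unique. At each nondegenerate law the diameter is optimal among honest confidence sets, up to constants and with no logarithmic loss. At regular laws the set agrees with the Wald set to first order. Without a curvature bound, simultaneous coverage can force a loss of order $(\log n)^{1/2}$ on every procedure.
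\end{abstract}

\noindent\textbf{Keywords:} Alexandrov space; Fr\'echet mean; honest confidence set; multiplier bootstrap; quasigeodesic; smeariness.

\section{Introduction}

The Fr\'echet means of a law on a curved space may form a finite set or a continuum, and even a unique mean may be estimable only at a rate slower than $n^{-1/2}$ \citep{EH}. Neither feature is known in advance. One would like a confidence set that is valid for every distribution, does not overcover, and is as small as the distribution permits.

Most existing theory concerns a unique mean. This includes central limit theorems on manifolds \citep{BP,HLW}, their nonstandard versions \citep{Nak}, and chi-squared calibration of empirical likelihood \citep{KO}. \citet{COIN} obtain exact coverage of a unique mean in general metric spaces from a working subsample of size $o(n)$. \citet{TK} cover each minimizer separately. The closest work is \citet{Miy}, who covers the entire mean set by inverting studentized pairwise risk inequalities, in the tradition of \citet{CHT}. Validity is proved there when the class of all normalized loss contrasts is Donsker, and exactness under a further condition on limiting directions. Both conditions are verified for all non-point-mass laws on the circle. The first already fails on the two-dimensional sphere (Section~\ref{sec:sphere}).

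We show that a lower curvature bound on the space can replace all such conditions on the law. A modification of Miyazaki's set is valid uniformly over all laws and asymptotically exact at every law that is not a point mass. The law may be singular, its risk arbitrarily flat, and its mean set infinite. The same set has optimal diameter at each nondegenerate law and recovers the Wald set at regular ones.

The reason is that a lower curvature bound allows squared distances to have only concave kinks. Such kinks cannot cancel on averaging, so they carry little probability where the risk is nearly minimal. At a mean itself this is known: the cut locus has probability zero \citep{LB,LH}, and the scores lie in a linear space \citep{Yok,LPRS}. We prove a quantitative version that holds at all near-minimizers simultaneously. It shows that their normalized contrasts have polynomial covering numbers, with constants independent of the law. It also shows that each such contrast is close to a multiple, by a factor in $[0,1]$, of a contrast that binds at a true mean. The first fact bounds the critical value and the second gives exactness.

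\section{Studentized risk inversion on Alexandrov spaces}

\subsection{Spaces and laws}

Let $(\cQ,d)$ be a compact Alexandrov space of finite dimension $k\ge1$ and curvature at least $-K$, where $K\ge0$, scaled to have diameter one \citep[Chapter~10]{BBI}. Examples are closed Riemannian manifolds, their compact convex subsets, their quotients by compact groups of isometries, and convex surfaces.

Let $Y_1,\ldots,Y_n$, $n\ge3$, be independent with an arbitrary Borel law $P$ on $\cQ$, and let $P_n$ be the empirical law. Put $f_q=d^2(\cdot,q)$, $F_P(q)=Pf_q$ and $F_n(q)=P_nf_q$. The minimum risks are $F_P^\star$ and $F_n^\star$, and the excess risks are $e_P=F_P-F_P^\star$ and $e_n=F_n-F_n^\star$. The near-minimizer sets are $M_P(\eta)=\{q:e_P(q)\le\eta\}$, and the mean set is $M_P=M_P(0)$. For $q\ne r$, define the contrast per unit distance
\[
 u_{q,r}=\frac{f_q-f_r}{d(q,r)}.
\]
Its standard deviations under $P$ and $P_n$ are $s_P(q,r)$ and $\wh s_n(q,r)$.

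\subsection{The confidence set}

Fix $0<\alpha<1/2$ and any $0<\varepsilon_0\le1$. Put $\eta_n=n^{-1/3}$ and $a_n=1/\log n$. We compare only pairs in
\[
 \cI_n=\{(q,r):d(q,r)\ge1/n\}.
\]
Standard deviations receive a floor determined by a smoothed diameter of the empirical near-minimizers:
\begin{equation}\label{eq:floor}
 \begin{gathered}
 \wh D_n=\max_{q,r\in\cQ}d(q,r)\Bigl[1-\frac{\max\{e_n(q),e_n(r)\}}{4\eta_n}\Bigr]_+,\qquad
 \wh\varepsilon_n=\varepsilon_0(\wh D_n+a_n)^{1/8},\\
 \wh w_n(q,r)=\max\{\wh s_n(q,r),\wh\varepsilon_n\}.
 \end{gathered}
\end{equation}
With independent standard normal multipliers $\xi_1,\ldots,\xi_n$, set
\[
 T_n(q,r)=\frac{n^{1/2}P_nu_{q,r}}{\wh w_n(q,r)},\qquad
 T_n^\#(q,r)=\frac{n^{-1/2}\sum_i\xi_i\{u_{q,r}(Y_i)-P_nu_{q,r}\}}{\wh w_n(q,r)}.
\]
Let $S_n^\#$ be the supremum of $T_n^\#(q,r)$ over pairs in $\cI_n$ with $e_n(q),e_n(r)\le\eta_n$, or zero if there is no such pair. Let $c_n$ be the larger of $a_n$ and the conditional $(1-\alpha)$-quantile of $S_n^\#$. The confidence set is
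\begin{equation}\label{eq:set}
 C_n=\{q\in\cQ:T_n(q,r)\le c_n\text{ for every }r\text{ with }(q,r)\in\cI_n\}.
\end{equation}

Pairwise inversion and calibration near the empirical minimizers are taken from \citet{Miy}. The resolution $1/n$ avoids suprema over subgradients, which need not obey a uniform law of large numbers even for convex losses \citep{TR}. Fixed variance floors are familiar for moment inequalities \citep{AS}. The floor in \eqref{eq:floor} tends to zero when the mean is unique, but does so slowly enough to suppress contrasts whose variance comes only from nonlinear terms.

Throughout, $L$ denotes a constant depending only on $K$ and $\varepsilon_0$, and $C$ one that may also depend on $k$ and $\alpha$. Their values may change between occurrences. Neither depends on $P$ or $n$.

\section{Uniform coverage and exactness}

\begin{theorem}[Coverage over all laws]\label{thm:valid}
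For every Borel law $P$ on $\cQ$,
\[
 \pr_P(M_P\subseteq C_n)\ge1-\alpha-Cn^{-1/7}.
\]
\end{theorem}

This bound follows from the Gaussian approximation of \citet{CCK} and uses only the covering numbers of $\cQ$. Curvature enters in the matching upper bound, which is our main result. Define
\[
 b_P(\eta)=\sup_{q\in M_P(\eta)}d(q,M_P).
\]
By compactness, $b_P(\eta)\to0$ as $\eta\downarrow0$ for every $P$.

\begin{theorem}[Exact coverage]\label{thm:exact}
For each $v>0$ there is a constant $C_v$, depending only on $v,k,K,\alpha$ and $\varepsilon_0$, such that every law with $F_P^\star\ge v$ satisfies
\[
 \bigl|\pr_P(M_P\subseteq C_n)-(1-\alpha)\bigr|\le C_v\{b_P(2\eta_n)+\eta_n\}^{1/9}.
\]
\end{theorem}

\begin{corollary}[Every non-point-mass law]\label{cor:all}
If $P$ is not a point mass, then
\[
 \pr_P(M_P\subseteq C_n)\longrightarrow1-\alpha .
\]
The convergence is uniform over every weakly compact family of such laws on which $P\mapsto M_P$ is Hausdorff-continuous. Continuity is automatic if each law in the family has a unique mean.
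\end{corollary}

The uniform assertion allows the curvature of the risk to vanish, the score covariance to lose rank, and means to merge. It includes the circular family of \citet[Corollary~3.3]{Miy}.

At a mean $m$, the score $\psi=2\log_mY$ lies almost surely in a Euclidean factor of the tangent cone and has expectation zero (Lemma~\ref{lem:score}). Let $\Sigma$ be its covariance.

\begin{proposition}[The critical value]\label{prop:cutoff}
(i) For every $P$ and $n\ge C$, with probability at least $1-1/n$,
\[
 c_n\le Lk^{1/2}+\{2\log(2/\alpha)\}^{1/2}.
\]
(ii) If $P$ has a unique mean and is not a point mass, then $c_n^2\to_p\chi^2_{r_P,1-\alpha}$, where $r_P$ is the rank of $\Sigma$.
\end{proposition}

By (ii), the order $k^{1/2}$ in (i) is sharp. Thus covering a continuum of means requires a critical value of the same order as that of a $k$-dimensional Wald set. Part (ii) places no condition on the growth of the risk, so it includes smeary means of every order.

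\section{Wald recovery and contraction}

Exact coverage alone says nothing about size. We first compare $C_n$ with the Wald set, and then with all honest confidence sets.

\begin{proposition}[Wald recovery]\label{prop:wald}
Let $\cQ$ be a closed Riemannian manifold. Suppose that $M_P=\{m\}$, that $\Sigma$ is nonsingular, and that
$e_P(\exp_mx)=\tfrac12x\T Hx+o(\|x\|^2)$ with $H$ positive definite. Let $\wh x_n$ be the normal coordinate of an empirical mean, and put
\[
 \mathcal E_n(c)=\{\exp_mx:n(x-\wh x_n)\T H\Sigma^{-1}H(x-\wh x_n)\le c^2\},\qquad c_\alpha=(\chi^2_{k,1-\alpha})^{1/2}.
\]
Then, for every $0<\delta<c_\alpha$,
\[
 \pr_P\{\mathcal E_n(c_\alpha-\delta)\subseteq C_n\subseteq\mathcal E_n(c_\alpha+\delta)\}\to1.
\]
\end{proposition}

The hypotheses only ensure that the Wald set is defined. In particular, the Donsker and direction conditions (W3) of \citet{Miy} are not needed.

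For general laws, size is described by the set of points whose excess risk has slope at most $t$:
\[
 R_P(t)=\{q\in\cQ:e_P(q)\le t\,d(q,M_P)\}.
\]
Call confidence sets $\widetilde C_n$ \emph{honest} if $\liminf_n\inf_P\pr_P(M_P\subseteq\widetilde C_n)\ge1-\alpha$. Call $P$ \emph{nondegenerate with constant} $\kappa>0$ if, for some $\eta>0$, we have $s_P(q,r)\ge\kappa$ for all distinct $q,r\in M_P(\eta)$. On a closed manifold, every law with a nonzero absolutely continuous part is nondegenerate (Lemma~\ref{lem:manifold}).

\begin{theorem}[Contraction and optimal diameter]\label{thm:size}
Fix $0<\omega<1$.

(i) With $B=L[k+\log\{1/(\alpha\omega)\}]^{1/2}$, every law satisfies
\[
 \pr_P\{C_n\subseteq R_P(Bn^{-1/2})\}\ge1-\omega-Cn^{-1/7}.
\]

(ii) If $P$ is nondegenerate with constant $\kappa$, all honest confidence sets satisfy
\[
 \liminf_n\pr_P\Bigl\{\diam\widetilde C_n\ge\frac{\kappa}{20}\diam R_P\Bigl(\frac{\omega\kappa}{2}n^{-1/2}\Bigr)\Bigr\}\ge1-2\alpha-\omega .
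\]
\end{theorem}

The two bounds agree up to constant factors in the diameter and in the sample size, even when $\widetilde C_n$ is tuned to $P$. If $e_P\ge a\,d(\cdot,M_P)^\beta$ with $\beta>1$, then (i) places $C_n$ within $\{B/(an^{1/2})\}^{1/(\beta-1)}$ of the mean set. This is the rate of \citet[Proposition~4.3]{Miy}, now without an empirical-process assumption.

On any compact doubling space, Theorem~\ref{thm:valid} remains true. So does Theorem~\ref{thm:size}(i) with $B=C(\log n)^{1/2}$, apart from points within $1/n$ of $M_P$. At that level of generality, no procedure can remove the logarithm.

\begin{proposition}[The cost of dropping the curvature bound]\label{prop:nocurv}
There is a compact doubling metric space with the following property. For any honest $\widetilde C_n$ there are laws $P^{(n)}$ such that
$R_{P^{(n)}}\{\tfrac1{10}(n^{-1}\log n)^{1/2}\}=M_{P^{(n)}}$ for large $n$, and yet
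\[
 \liminf_n\pr_{P^{(n)}}\Bigl\{\sup_{q\in\widetilde C_n}d(q,M_{P^{(n)}})\ge\tfrac1{10}n^{-1/10}\Bigr\}\ge1-\alpha .
\]
\end{proposition}

\begin{remark}[Scope]
We do not treat noncompact or infinite-dimensional spaces, and optimality is proved only at nondegenerate laws. Branching spaces have no lower curvature bound. On the tripod, \citet[Section~E.2]{Miy} shows that the oracle cutoff for pairwise inversion is incompatible with uniform validity. The exponents in \eqref{eq:floor} and in the coverage errors have not been optimized, and computation is not addressed.
\end{remark}

\clearpage
\appendix
\numberwithin{equation}{section}
\begin{center}\Large\bfseries Supplementary Material\end{center}

\section{Preliminaries}

\subsection{Notation}

We assume $n\ge C$ throughout; smaller $n$ are covered by enlarging the constants. Write $\eta=\eta_n$ and $\|\cdot\|_2$ for the $L^2(P)$ norm. Let $N(t,\mathcal F)$ be the least size of a $t$-net of $\mathcal F$ in this norm, with centres in $\mathcal F$.

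Since $\|f_q-f_r\|_\infty\le2d(q,r)$,
\begin{equation}\label{eq:lip}
 \|u_{q,r}\|_\infty\le2,\qquad
 \|u_{q,r}-u_{q',r'}\|_\infty\le4\,\frac{d(q,q')+d(r,r')}{d(q,r)}.
\end{equation}
By the Bishop--Gromov inequality \citep[Theorem~10.6.6]{BBI}, a ball of radius $R\le1$ is covered by $(LR/t)^k$ balls of radius $t\le R$. Hence, for $0<t\le4$ and any $\cD\subseteq\cI_n$,
\begin{equation}\label{eq:crude}
 \{u_{q,r}:(q,r)\in\cD\}\text{ contains a sup-norm $t$-net of size at most }(Ln/t)^{2k}.
\end{equation}

Define $D$, $\varepsilon$ and $w(q,r)$ as in \eqref{eq:floor}, with $e_P$ and $s_P$ in place of $e_n$ and $\wh s_n$. Then $\varepsilon\ge\varepsilon_0a_n$ and $w,\wh w_n\le2$. Also
$\tfrac12\diam M_P(2\eta)\le D\le\diam M_P(4\eta)$ and $2\eta\le3a_n$, so
\begin{equation}\label{eq:epsdiam}
 \diam M_P(2\eta)+2\eta\le3(\varepsilon/\varepsilon_0)^8 .
\end{equation}
Put $\nu(u)=(u-Pu)/\max(\sd_Pu,\varepsilon)$ and $h_{q,r}=\nu(u_{q,r})$. Then $\|\nu(u)\|_2\le1$ and, for $0\le\theta\le1$,
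\begin{equation}\label{eq:nu}
 \|\nu(u)-\nu(u')\|_2\le\frac{2\|u-u'\|_2}{\max(\sd_Pu,\varepsilon)},\qquad
 \nu(\theta u)=\theta'\nu(u)\ \text{ for some }\theta'\in[0,1].
\end{equation}
We use three deterministic sets of pairs:
\[
 \begin{gathered}
 \cD^-=\cI_n\cap M_P(\eta/2)^2,\qquad \cD^+=\cI_n\cap M_P(2\eta)^2,\\
 \cA=\{(m,r)\in\cI_n:m\in M_P,\text{ and either }r\in M_P\text{ or }d(m,r)=n^{-3/4}\}.
 \end{gathered}
\]
Finally, $\cH=\{h_{q,r}:(q,r)\in\cD^+\}$.

\subsection{Loss geometry}

Let $T_q$ be the tangent cone at $q$, with scalar product $\langle\cdot,\cdot\rangle$. Let $\log_qy\in T_q$ be a measurable choice of initial vector of a shortest path to $y$, of length $d(q,y)$. Put $\Lambda=1+2K^{1/2}$. We use the following facts from \citet[Sections~1 and~5, Appendix~A]{Pet}.
\begin{enumerate}
\item[(P1)] Each $v\in T_q$ has a polar vector $v^*$ with $|v^*|=|v|$, meaning that $\langle v,x\rangle+\langle v^*,x\rangle\ge0$ for all $x\in T_q$. Differentials of semiconcave functions satisfy $d_qf(v)+d_qf(v^*)\le0$.
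\item[(P2)] In a space without boundary, a quasigeodesic issues from every point in every direction. This is a unit-speed curve on $[0,\infty)$ along which every $\lambda$-concave function is $\lambda$-concave.
\item[(P3)] The double of a space with boundary is an Alexandrov space without boundary, with the same curvature bound.
\end{enumerate}

\begin{lemma}[Extension of shortest paths]\label{lem:ext}
Every unit-speed shortest path extends to a $1$-Lipschitz curve $\gamma:\mathbb R\to\cQ$ such that $t\mapsto f_{\gamma(t)}(y)-\Lambda t^2$ is concave for every $y$.
\end{lemma}

\begin{proof}
Suppose first that there is no boundary. By triangle comparison and $x\coth x\le1+x$, the function $f=d^2(y,\cdot)$ is $2\Lambda$-concave on any space of curvature at least $-K$ and diameter at most two. Let the path leave $q$ in direction $v$. Continue it backwards along a quasigeodesic from $q$ in direction $v^*$. At the junction, the right derivative $d_qf(v)$ is at most the left derivative $-d_qf(v^*)$, so concavity is preserved. Do the same at the other endpoint.

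If there is a boundary, extend the path in the double and project it to $\cQ$. The pullback of $d^2(y,\cdot)$ is the minimum of two squared distances, so it is again $2\Lambda$-concave.
\end{proof}

On a closed manifold, $\gamma$ is simply the complete geodesic. For such a curve and $t>0$, write $u^t=(f_{\gamma(0)}-f_{\gamma(t)})/t$.

\begin{lemma}[Slopes at near-minimizers]\label{lem:slope}
If $e_P(\gamma(0))\le\rho^2$ and $0<t\le\rho$, then
\[
 \|u^t-u^\rho\|_2^2\le20\Lambda\rho .
\]
Moreover, $e_P(r)\le2\Lambda d^2(r,M_P)$ for every $r$. In particular, $\cA\subseteq\cD^-$.
\end{lemma}

\begin{proof}
Let $S[a,b]$ be the slope of $t\mapsto f_{\gamma(t)}-\Lambda t^2$ over $[a,b]$, regarded as a function of $y$. Concavity gives $S[0,\rho]\le S[0,t]\le S[-\rho,0]$, and
\[
 P(S[-\rho,0]-S[0,\rho])=\frac{2e_P(\gamma(0))-e_P(\gamma(\rho))-e_P(\gamma(-\rho))}{\rho}+2\Lambda\rho\le4\Lambda\rho .
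\]
Since $u^t=-S[0,t]-\Lambda t$, we obtain $P|u^t-u^\rho|\le5\Lambda\rho$. The first claim follows from $|u^t-u^\rho|\le4$.

If $\gamma(0)\in M_P$, concavity gives $e_P(\gamma(t))+e_P(\gamma(-t))\le2\Lambda t^2$. Applying this to a shortest path from $M_P$ to $r$ proves the second claim.
\end{proof}

The first assertion of the next lemma is known \citep{Yok,LPRS}; we include its short finite-dimensional proof.

\begin{lemma}[Linear scores]\label{lem:score}
Let $m\in M_P$ and $\psi=2\log_m$. Then $T_m=\mathbb R^j\times T'$ for some $j\le k$, with $\psi\in\mathbb R^j$ almost surely and $P\psi=0$. If $a\in\mathbb R^j$ is the Euclidean component of the direction of a shortest path from $m$ to $r\ne m$, then
\[
 \|u_{m,r}-a\T\psi\|_2^2\le8\Lambda d(m,r).
\]
\end{lemma}

\begin{proof}
Let $v$ be the direction of that path. The first variation inequality and Lemma~\ref{lem:ext} give
\begin{equation}\label{eq:hinge}
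 u_{m,r}\ge\langle\psi,v\rangle-\Lambda d(m,r).
\end{equation}
Since $Pu_{m,r}\le0$, moving $r$ to $m$ along the path gives $P\langle\psi,v\rangle\le0$. Directions of shortest paths are dense, so this holds for all $v\in T_m$.

By (P1), the continuous function $x\mapsto\langle v,x\rangle+\langle v^*,x\rangle$ is nonnegative. It follows that $P\langle\psi,v\rangle=0$ and that this function vanishes on the support of the law of $\psi$. For $v\ne0$ in that support, taking $x=v$ gives $\langle v^*,v\rangle=-|v|^2$. Thus $v$ lies on a line through the vertex. By the splitting theorem, $T_m=\mathbb R^j\times T'$ with $T'$ containing no line, so the support lies in $\mathbb R^j$.

The difference of the two sides of \eqref{eq:hinge} is nonnegative and has mean at most $\Lambda d(m,r)$. Hence $P|u_{m,r}-a\T\psi|\le2\Lambda d(m,r)$. Both functions are bounded by two, which gives the last claim.
\end{proof}

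\subsection{Gaussian approximation}

We use Dudley's entropy bound, Gaussian concentration, and three results of \citet[Proposition~2.1, Remark~4.1 and Lemma~A.1]{CCK}. In these, $p\ge3$ and $c$ is absolute.
\begin{enumerate}
\item[(G1)] Let i.i.d.\ centred vectors in $\mathbb R^p$ have coordinates of unit variance, bounded by $b$. The law of their normalized sum differs from the matching Gaussian law by at most $c\{b^2\log^7(pn)/n\}^{1/6}$ on hyperrectangles.
\item[(G2)] For the conditional law of the centred multiplier sum, the corresponding error is at most $c\Delta^{1/3}\log^{2/3}p$. Here $\Delta$ is the largest entrywise error of the sample covariance.
\item[(G3)] The maximum of $p$ centred jointly Gaussian variables with variances at least $\sigma^2$ falls in a given interval of length $t$ with probability at most $c(t/\sigma)(\log p)^{1/2}$.
\end{enumerate}

\begin{lemma}[Anti-concentration away from zero]\label{lem:anti}
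For centred jointly Gaussian $X_1,\ldots,X_p$, $p\ge3$, and $0<\tau\le x/2$,
\[
 \pr\bigl(|\max_iX_i-x|\le\tau\bigr)\le c'(\tau/x)\log(px/\tau),
\]
where $c'$ is absolute.
\end{lemma}

\begin{proof}
Put $\sigma^2=x^2/\{8\log(px/\tau)\}$. With probability at least $1-\tau/x$, all coordinates of variance at most $\sigma^2$ are below $x/2$. Apply (G3) to the others.
\end{proof}

Let $\G_n=n^{1/2}(P_n-P)$ and let $\G_P$ be the isonormal process on $L^2(P)$. For a nonempty deterministic $\cD\subseteq\cI_n$, put
\[
 U(\cD)=\sup_{\cD}\frac{\G_nu_{q,r}}{\wh w_n(q,r)},\qquad
 V(\cD)=\sup_{\cD}T_n^\#(q,r),\qquad
 Z(\cD)=\sup_{\cD}\G_Ph_{q,r}.
\]
Write $\pr_\xi$ for probability conditional on the data.

\begin{lemma}[Approximation over all laws]\label{lem:gauss}
There are an event $E_n$ with $\pr_P(E_n)\ge1-1/n$ and a number $\delta_n=Cn^{-1/7}$ such that the following hold.

(i) On $E_n$, the oscillation of $F_n-F_P$ is at most $\eta/2$, and
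\[
 \sup_{\cI_n}|\G_nu_{q,r}|\le C(\log n)^{1/2},\qquad \sup_{\cI_n}|\wh w_n/w-1|\le Cn^{-1/6}\log^2n .
\]
In particular, the pairs defining $S_n^\#$ include $\cD^-$ and lie in $\cD^+$.

(ii) For every $\cD$ and $x\ge a_n$,
\[
 |\pr_P\{U(\cD)\le x\}-\pr\{Z(\cD)\le x\}|\le\delta_n,
\]
and on $E_n$ the same bound holds with $\pr_\xi\{V(\cD)\le x\}$ as the first term.
\end{lemma}

\begin{proof}
Let $E_n$ be the event that
\[
 |(P_n-P)u|+|(P_n-P)(uu')|\le C(n^{-1}\log n)^{1/2}
\]
for all contrasts $u,u'$ indexed by $\cI_n$. Hoeffding's inequality on the net \eqref{eq:crude} with $t=n^{-2}$ gives $\pr_P(E_n)\ge1-1/n$.

A pair outside $\cI_n$ contributes at most $4/n$ to the oscillation of $F_n-F_P$. On $E_n$, this oscillation and $\|e_n-e_P\|_\infty$ are therefore at most $C(n^{-1}\log n)^{1/2}$. Hence
\[
 |\wh D_n-D|\le Cn^{-1/6}(\log n)^{1/2},\qquad |\wh\varepsilon_n/\varepsilon-1|\le Cn^{-1/6}\log^{3/2}n .
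\]
Also $|\wh s_n^2-s_P^2|\le C(n^{-1}\log n)^{1/2}$. Since $\varepsilon\ge\varepsilon_0a_n$, part (i) follows.

For (ii), take the net \eqref{eq:crude} for $\cD$ with $t=n^{-2}$. It has $p\le Cn^{6k}$ elements, and its normalized contrasts approximate all the others within $Cn^{-2}\log^2n$ in sup norm. Let $U'$, $V'$ and $Z'$ be the maxima over the net of
\[
 \G_nh,\qquad n^{-1/2}\sum_i\xi_i\{h(Y_i)-P_nh\},\qquad \G_Ph,
\]
and put $\tau=Cn^{-1/6}\log^4n$. On $E_n$, part (i) gives $|U(\cD)-U'|\le\tau$. On the same event, with conditional probability at least $1-C/n$, we have $\sum_i|\xi_i|\le2n$ and all multiplier variables on the net are bounded by $C(\log n)^{1/2}$. Then $|V(\cD)-V'|\le\tau$. By \eqref{eq:crude}, Dudley's bound and concentration, $|Z(\cD)-Z'|\le\tau$ with probability at least $1-1/n$.

Consider the net coordinates with $\|h\|_2\le\log^{-2}n$. Since $\|h\|_\infty\le C\log n$, Bernstein's inequality shows that they all satisfy $\G_nh\le a_n/4$, except with probability $p\exp(-C^{-1}\log^2n)\le C/n$. The same holds for their Gaussian versions. On $E_n$ it also holds for their multiplier versions, whose variances are at most $2\log^{-4}n$.

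Rescale the remaining coordinates, if any, to unit variance. They are then bounded by $C\log^3n$, and on $E_n$ their sample covariance has error at most $Cn^{-1/2}\log^7n$. By (G1) and (G2), the distribution functions of $U'$ and $V'$ are within $Cn^{-1/7}$ of that of $Z'$ on $[a_n/2,\infty)$. By Lemma~\ref{lem:anti}, moving $x\ge a_n$ by $\tau$ changes the last function by at most $C\tau\log^2n\le Cn^{-1/7}$. This proves (ii).
\end{proof}

\section{Proofs of the main results}

\subsection{Contrasts between near-minimizers}

\begin{lemma}[Distribution-free entropy]\label{lem:entropy}
For every $P$ and $0<t\le2$,
\[
 N(t,\cH)\le(L/t)^{52k}.
\]
Moreover, fix $m\in M_P$ and let $\mathcal B$ be the $L^2(P)$ unit ball of $\mathcal V=\{a\T\psi:a\in\mathbb R^j\}$. Every $h\in\cH$ is within $L\varepsilon$ of $\mathcal B$.
\end{lemma}

\begin{proof}
\emph{Unnormalized contrasts.} Let $\mathcal U=\{u_{q,r}:(q,r)\in\cD^+\}$. We claim that
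\begin{equation}\label{eq:uent}
 N(t,\mathcal U)\le(L/t)^{26k},\qquad0<t\le4.
\end{equation}
Put $\rho=t^2/(320\Lambda)$. If $\rho^2<2\eta$, then $n\le(L/t)^{12}$, and \eqref{eq:uent} follows from \eqref{eq:crude}.

Suppose instead that $\rho^2\ge2\eta$. Every $u_{q,r}\in\mathcal U$ is then within $t/4$ of a function
\[
 (f_q-f_{r'})/\ell,\qquad\rho\le\ell\le1,\quad d(q,r')\le\ell .
\]
If $d(q,r)\ge\rho$, the contrast is itself of this form. Otherwise extend a shortest path from $q$ to $r$, take $r'=\gamma(\rho)$ and $\ell=\rho$, and apply Lemma~\ref{lem:slope}.

Move $q$ and $r'$ to a $\rho^2$-net of $\cQ$ and round $\ell$ up to a multiple of $\rho^2$. This changes the function by at most $6\rho\le t/4$. At most $2\rho^{-2}(L/\rho^2)^{2k}\le(L/t)^{12k}$ functions result, and they cover $\mathcal U$ at radius $t/2$. This proves \eqref{eq:uent}.

\emph{Linear approximation.} Now put $\rho^2=\diam M_P(2\eta)+2\eta$, and let $(q,r)\in\cD^+$. Then $d(q,r)\le\min(\rho^2,1)\le\rho$. By Lemma~\ref{lem:slope}, $u_{q,r}$ is within $L\rho^{1/2}$ of $(f_q-f_{r'})/\rho$, where $r'=\gamma(\rho)$. Replacing $q$ by $m$ changes this function by at most $2\rho$.

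Since $d(m,r')\le2\rho$, Lemma~\ref{lem:score} puts $(f_m-f_{r'})/\rho$ within $L\rho^{1/2}$ of $\mathcal V$. By \eqref{eq:epsdiam}, $\rho^{1/2}\le L\varepsilon^2$. Hence \eqref{eq:nu} puts $h_{q,r}$ within $L_1\varepsilon$ of $\mathcal B$, for a constant $L_1$ of type $L$.

\emph{Conclusion.} If $t\ge4L_1\varepsilon$, then $\dim\mathcal V\le k$ gives $N(t,\cH)\le(L/t)^k$. If $t<4L_1\varepsilon$, then \eqref{eq:nu} and \eqref{eq:uent} give
$N(t,\cH)\le\{L/(\varepsilon t)\}^{26k}\le(L/t)^{52k}$.
\end{proof}

\begin{lemma}[Approximation by binding contrasts]\label{lem:binding}
Put $b=b_P(2\eta)$ and $\rho=(b+2\eta)^{1/2}$, and suppose that $\rho\le1/4$. For every $h\in\cH$ there are $(m,r^*)\in\cA$ and $\theta\in[0,1]$ such that
\[
 \|h-\theta h_{m,r^*}\|_2\le L\rho^{1/4}.
\]
\end{lemma}

\begin{proof}
The set $\cA$ is nonempty because $\cQ$ is geodesic with diameter one. Since $b\le\diam M_P(2\eta)$, \eqref{eq:epsdiam} gives $\rho^{1/4}\le L\varepsilon$. By \eqref{eq:nu}, it suffices to achieve
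$\|u_{q,r}-\theta u_{m,r^*}\|_2\le L\rho^{1/2}$ for each $(q,r)\in\cD^+$. Let $m$ be a mean nearest to $q$, so that $d(q,m)\le b\le\rho^2$.

If $d(q,r)\ge\rho$, let $r^*$ be a mean nearest to $r$. Then $d(m,r^*)\ge\rho/2\ge1/n$, so $(m,r^*)\in\cA$. With $\theta=1$, \eqref{eq:lip} bounds the error by $8\rho$.

If $d(q,r)<\rho$, extend a shortest path from $q$ to $r$ and put $r'=\gamma(\rho)$. By Lemma~\ref{lem:slope} and replacement of $q$ by $m$,
\[
 \|u_{q,r}-(f_m-f_{r'})/\rho\|_2\le L\rho^{1/2}.
\]
Put $\ell=d(m,r')\le\rho+\rho^2$. If $\ell\le n^{-3/4}$, then $\|(f_m-f_{r'})/\rho\|_\infty\le2\rho$, and we take $\theta=0$.

Otherwise let $r^*$ lie on a shortest path from $m$ to $r'$, at distance $n^{-3/4}$ from $m$. Then $(m,r^*)\in\cA$. Lemma~\ref{lem:slope}, applied to this path at scale $\ell$, gives $\|u_{m,r^*}-u_{m,r'}\|_2\le L\ell^{1/2}$. Since $(f_m-f_{r'})/\rho=(\ell/\rho)u_{m,r'}$ and $\ell/\rho\le1+\rho$, we may take $\theta=\min(1,\ell/\rho)$.
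\end{proof}

\begin{lemma}[A binding contrast of positive variance]\label{lem:var}
Some $(m,r)\in\cA$ has $\|h_{m,r}\|_2^2\ge(F_P^\star-n^{-3/2})/C$.
\end{lemma}

\begin{proof}
Fix $m\in M_P$ and put $t=n^{-3/4}$. The sphere of radius $t$ about $m$ contains a $t/2$-net $r_1,\ldots,r_J$ with $J\le C$. If $d(y,m)\ge t$, a shortest path from $m$ to $y$ meets this sphere. Thus $d(y,r_i)\le d(y,m)-t/2$ for some $i$, and so $u_{m,r_i}(y)\ge d(y,m)/2$. Since $Pu_{m,r_i}\le0$,
\[
 \sum_is_P^2(m,r_i)\ge\sum_iP(u_{m,r_i})_+^2\ge(F_P^\star-t^2)/4 .
\]
Finally, $\|h_{m,r}\|_2\ge s_P(m,r)/2$.
\end{proof}

\subsection{Coverage}

\begin{proof}[Proof of Theorem~\ref{thm:valid}]
Suppose that $E_n$ holds and $M_P\not\subseteq C_n$. Then $T_n(m,r)>c_n>0$ for some $(m,r)\in\cI_n$ with $m\in M_P$. Hence $F_n(r)<F_n(m)$, and Lemma~\ref{lem:gauss}(i) gives $(m,r)\in\cD^-$. Since $Pu_{m,r}\le0$, it follows that $U(\cD^-)>c_n$.

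Let $x$ be the larger of $a_n$ and the $(1-\alpha-\delta_n)$-quantile of $Z(\cD^-)$. On $E_n$ we have $S_n^\#\ge V(\cD^-)$. Lemma~\ref{lem:gauss}(ii) then gives $\pr_\xi(S_n^\#\le t)<1-\alpha$ for $a_n\le t<x$, so $c_n\ge x$. Therefore
\[
 \pr_P(M_P\not\subseteq C_n)\le1/n+\pr_P\{U(\cD^-)>x\}\le\alpha+2\delta_n+1/n .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
In this proof constants may depend on $v$. Take $\rho$ as in Lemma~\ref{lem:binding}; we may assume that $\rho\le1/4$. Since $n^{-1/7}\le\rho^{2/9}$, Theorem~\ref{thm:valid} gives the lower bound. It remains to bound the coverage above by $1-\alpha+C\rho^{2/9}$.

Let $x$ be the $(1-\alpha+\delta_n)$-quantile of $Z^+=Z(\cD^+)$. By Lemma~\ref{lem:var} and $\alpha<1/2$, we have $x\ge x_0$ for a constant $x_0>0$. In particular $x\ge a_n$. On $E_n$ we have $S_n^\#\le V(\cD^+)$, so Lemma~\ref{lem:gauss}(ii) gives $c_n\le x$.

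For $(m,r)\in\cA$, Lemma~\ref{lem:slope} gives $Pu_{m,r}\ge-2\Lambda n^{-3/4}$. On $E_n$, coverage therefore implies $U(\cA)\le x+\zeta$, where $\zeta=Cn^{-1/4}\log n$. Hence
\begin{equation}\label{eq:upper}
 \pr_P(M_P\subseteq C_n)\le\pr\{Z(\cA)\le x+\zeta\}+\delta_n+1/n .
\end{equation}

We now compare $Z(\cA)$ with $Z^+$. Let $\delta=L\rho^{1/4}$ be the bound in Lemma~\ref{lem:binding}, and put
\[
 \Omega=\sup\{|\G_Ph-\theta\,\G_Pg|:h,g\in\cH,\ 0\le\theta\le1,\ \|h-\theta g\|_2\le\delta\}.
\]
By Lemma~\ref{lem:entropy}, the functions $h-\theta g$ have covering numbers at most $(C/t)^C$. Dudley's bound and concentration give
\[
 \pr(\Omega>\tau)\le\rho,\qquad\tau=C\rho^{1/4}\{\log(1/\rho)\}^{1/2},
\]
and we choose the constant so that $\tau\ge\zeta$. We may assume that $\tau\le x_0/6$, since otherwise $\rho$ is bounded below and the claim is trivial.

Let $Z'$ be the maximum of $\G_P$ over a $\delta$-net of $\cH$, of size at most $\rho^{-C}$. Then $Z'\le Z^+\le Z'+\Omega$, and Lemma~\ref{lem:binding} gives $Z^+\le Z(\cA)_++\Omega$. Consequently,
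\[
 \pr\{Z(\cA)\le x+\zeta\}\le\pr(Z^+<x)+\pr(|Z'-x|\le2\tau)+\pr(\Omega>\tau).
\]
The first term is at most $1-\alpha+\delta_n$. By Lemma~\ref{lem:anti} and $x\ge x_0$, the second is at most $C\tau\log(1/\rho)\le C\rho^{2/9}$. Substitution in \eqref{eq:upper} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
A single law is a special case of a family as in the statement. The map $(P,q)\mapsto F_P(q)$ is continuous, so $F_P^\star$ is bounded away from zero on the family.

Suppose that $P_i\to P$ within the family, $q_i\to q$ and $e_{P_i}(q_i)\to0$. Then $q\in M_P$, and Hausdorff continuity gives $d(q_i,M_{P_i})\to0$. By compactness, $\sup_Pb_P(\eta)\to0$ as $\eta\downarrow0$, and Theorem~\ref{thm:exact} applies. Taking $q_i\in M_{P_i}$ also shows that unique means depend continuously on $P$.
\end{proof}

\subsection{Critical values}

\begin{proof}[Proof of Proposition~\ref{prop:cutoff}]
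Lemma~\ref{lem:entropy} and Dudley's bound give $\E Z(\cD^+)\le Lk^{1/2}$. All variances are at most one, so
\begin{equation}\label{eq:tail}
 \pr[Z(\cD^+)>Lk^{1/2}+\{2\log(1/\omega)\}^{1/2}]\le\omega,\qquad0<\omega<1.
\end{equation}
Take $\omega=\alpha/2$. Since $S_n^\#\le V(\cD^+)$ on $E_n$ and $\delta_n\le\alpha/2$, Lemma~\ref{lem:gauss} proves (i).

For (ii), uniqueness gives $D\le\diam M_P(4\eta)\to0$, so $\varepsilon\to0$. By Lemma~\ref{lem:entropy}, every element of $\cH$ is within $o(1)$ of $\mathcal B$.

Conversely, a unit vector of $\mathcal V$ has the form $a\T\psi/\|a\T\psi\|_2$, with $a$ a unit vector in $\mathbb R^j\subseteq T_m$. Directions of shortest paths approximate $a$. By Lemma~\ref{lem:score} and \eqref{eq:nu}, the distance from this function to $\{h_{m,r}:(m,r)\in\cA\}$ tends to zero. The convergence is uniform on the compact unit sphere of $\mathcal V$.

Recall that $\cA\subseteq\cD^-\subseteq\cD^+$. Dudley's bound for the increments of $\G_P$ on $\cH\cup\mathcal B$ shows that $Z(\cD^-)$ and $Z(\cD^+)$ both converge in probability to $\sup_{\mathcal B}\G_P$. This variable has law $\chi_{r_P}$, and $r_P\ge1$ because $\operatorname{tr}\Sigma=4F_P^\star$. On $E_n$ we have $V(\cD^-)\le S_n^\#\le V(\cD^+)$, so Lemma~\ref{lem:gauss}(ii) proves (ii).
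\end{proof}

\section{Confidence radii and Wald recovery}

\subsection{Contraction and the lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
(i) Work on $E_n$, where the bound of Proposition~\ref{prop:cutoff}(i) holds. Let $q\in C_n$ and let $m$ be a nearest mean. If $d(q,m)<1/n$, then $q\in R_P(2\Lambda/n)\subseteq R_P(Bn^{-1/2})$ by Lemma~\ref{lem:slope}.

Otherwise $n^{1/2}P_nu_{q,m}\le2c_n$. Thus $e_P(q)\le2c_nn^{-1/2}+\eta/2\le2\eta$, and $(m,q)\in\cD^+$. Since $U(\cD^+)\ge0$ by symmetry,
\[
 \frac{n^{1/2}e_P(q)}{d(q,M_P)}=n^{1/2}P_nu_{q,m}+\G_nu_{m,q}\le2\{c_n+U(\cD^+)\}.
\]
Now apply \eqref{eq:tail} and Lemma~\ref{lem:gauss}(ii).

(ii) Put $\tau=\omega n^{-1/2}$, $t=\kappa\tau/2$ and $\Delta=\diam R_P(t)$. If $\diam M_P\ge\Delta/2$, the claim follows from coverage at $P$, because $\kappa\le2$. Otherwise some $q\in R_P(t)$ has $\ell=d(q,M_P)\ge\Delta/4$. Let $m$ be a nearest mean.

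Since $e_P(q)\le t$, we have $s_P(q,m)\ge\kappa$ for large $n$. Put $g=(u_{q,m}-Pu_{q,m})/s_P(q,m)$. Then $|g|\le4/\kappa$, so $dP'=(1-\tau g)\,dP$ defines a probability law for large $n$. It satisfies
\[
 F_{P'}(q)-F_{P'}(m)=\ell\{Pu_{q,m}-\tau s_P(q,m)\}\le-\kappa\tau\ell/2 .
\]
For every $r$, on the other hand,
\[
 F_{P'}(r)-F_{P'}(m)\ge-\tau\|f_r-f_m\|_2\ge-2\tau d(r,m).
\]
Hence all means of $P'$ are at distance at least $\kappa\ell/4\ge\kappa\Delta/20$ from $m$.

The total variation distance between the laws of the two samples is at most $\tfrac12\{(1+\tau^2)^n-1\}^{1/2}\le\omega$. Under $P$, an honest set therefore contains both $m$ and $M_{P'}$ with probability at least $1-2\alpha-\omega-o(1)$.
\end{proof}

Lemma~\ref{lem:gauss} and Theorem~\ref{thm:valid} use the geometry only through \eqref{eq:crude}, which holds on every compact doubling space. That bound also gives $c_n\le C(\log n)^{1/2}$ on $E_n$. Together with Lemma~\ref{lem:gauss}(i), the identity displayed in part (i) then proves the statement preceding Proposition~\ref{prop:nocurv}.

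\subsection{Riemannian manifolds}

\begin{lemma}[Secants near a mean]\label{lem:manifold}
Let $\cQ$ be a closed Riemannian manifold and let $m\in M_P$. For distinct $q=\exp_mx$ and $r=\exp_mx'$, put $v=(x'-x)/\|x'-x\|$. Then
\[
 \|u_{q,r}-v\T\psi\|_2\to0\qquad\text{uniformly as }x,x'\to0 .
\]
If $P$ has a nonzero absolutely continuous part, then it is nondegenerate.
\end{lemma}

\begin{proof}
The functions $d^2(y,\cdot)$ are uniformly Lipschitz and uniformly semiconcave. Hence, for some $\Lambda'$, the functions $g_y(x)=\Lambda'\|x\|^2-d^2(y,\exp_mx)$ are all convex on a fixed ball about zero.

Their directional derivatives at zero satisfy $g_y'(v)+g_y'(-v)\ge0$, while minimality of $m$ gives $\E_Pg_Y'(\pm v)\le0$. Thus, almost surely, $g_Y$ has two-sided partial derivatives at zero. It is then differentiable there, with gradient $\psi(Y)$, and its subgradients at $x$ converge to $\psi(Y)$ as $x\to0$ \citep[Theorems~25.2 and~24.5]{Roc}. Since $d(q,r)/\|x'-x\|\to1$, bounded convergence proves the first claim.

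If $P$ is not nondegenerate, there are distinct $q_i,r_i$, converging to means $m,m'$, with $s_P(q_i,r_i)\to0$. Every set of full $P$-measure has positive volume. If $m=m'$, the first claim gives $v\T\psi=0$ almost surely for some unit $v$. Then $P$ is carried by $\exp_m(v^\perp)$, which has volume zero, a contradiction.

If $m\ne m'$, then $f_m-f_{m'}$ is constant on a set of positive volume. Its gradient $2(\log_ym'-\log_ym)$ vanishes at almost every point $y$ of that set. This forces $m=m'$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:wald}]
Put $W_n=\G_n\psi$, $q_z=\exp_m(n^{-1/2}z)$ and
\[
 \Psi_n(z)=n\{F_n(q_z)-F_n(m)\}+z\T W_n .
\]
For fixed $z$, the mean of $\Psi_n(z)$ tends to $\tfrac12z\T Hz$, and its variance tends to zero by Lemma~\ref{lem:manifold}. Since $\Lambda'\|z\|^2-\Psi_n(z)$ is convex, the convergence in probability is uniform on compact sets \citep[Convexity Lemma]{Pol}.

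The slope of a convex function over an interval lies between its slopes over adjacent intervals of any fixed length. Hence the Lipschitz constant of $\Psi_n(z)-\tfrac12z\T Hz$ on each ball is $o_p(1)$. Write $v=(z'-z)/\|z'-z\|$. Uniformly over bounded $z,z'$ with $(q_z,q_{z'})\in\cI_n$, we obtain
\begin{equation}\label{eq:local}
 T_n(q_z,q_{z'})=\frac{v\T(W_n-Hz)-\tfrac12\|z'-z\|\,v\T Hv}{(v\T\Sigma v)^{1/2}}+o_p(1).
\end{equation}
The denominator comes from Lemmas~\ref{lem:gauss}(i) and~\ref{lem:manifold} and from $\varepsilon\to0$.

Next we localize. Uniqueness and the expansion of $e_P$ give $e_P\ge a\,d^2(\cdot,m)$ for some $a>0$. By Theorem~\ref{thm:size}(i), $C_n$ lies within $O_p(n^{-1/2})$ of $m$. The same is true of all $r$ with $F_n(r)\le F_n(m)+O_p(1/n)$. Indeed, with probability tending to one such points lie in $M_P(2\eta)$, and those with $d(r,m)\ge1/n$ satisfy
\[
 a\,d^2(r,m)\le O_p(1/n)+2n^{-1/2}U(\cD^+)\,d(r,m),\qquad U(\cD^+)=O_p(1).
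\]
In particular, $n^{1/2}\wh x_n=H^{-1}W_n+o_p(1)$. Moreover, for bounded $z$, any comparator that rejects $q_z$ has smaller empirical risk than $q_z$. It is therefore of the form $q_{z'}$ with $z'=O_p(1)$, so only comparisons governed by \eqref{eq:local} matter.

By Proposition~\ref{prop:cutoff}(ii), $c_n\to_pc_\alpha$. Put $J_n(z)=\|\Sigma^{-1/2}(W_n-Hz)\|$. The fraction in \eqref{eq:local} is at most $J_n(z)$. Hence, with probability tending to one, all $q_z$ with $J_n(z)\le c_\alpha-\delta/2$ are accepted.

If $z$ is bounded and $J_n(z)\ge c_\alpha+\delta/2$, take $v$ proportional to $\Sigma^{-1}(W_n-Hz)$ and take $\|z'-z\|$ to be a small constant. The fraction then exceeds $c_\alpha+\delta/4$, so $q_z$ is rejected. The expansion of $\wh x_n$ converts these two statements into the asserted inclusions.
\end{proof}

\section{Two counterexamples}

\subsection{A space with no curvature bound}

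\begin{proof}[Proof of Proposition~\ref{prop:nocurv}]
Let $\mathcal W$ consist of all finite and infinite words over $\{0,1\}$, and let $\mathcal Y=\{-1,1\}^{\mathbb N}\times\{1,2\}$. Put $\ell_j=2^{-j}/20$, and let $j(x,x')$ be the length of the longest common prefix of two sequences. To a word $x$ of finite length $|x|$, attach the Walsh function
\[
 \chi_x(y)=y_{|x|+1}\prod_{i\le|x|}y_i^{x_i}.
\]
These functions are centred and orthonormal under the uniform law $P_0$ on $\mathcal Y$.

On $\mathcal W\cup\mathcal Y$, define distances between distinct points by
\[
 \begin{gathered}
 d(x,x')=2\ell_{j(x,x')},\qquad d((y,i),(y',i))=2\ell_{j(y,y')},\qquad d((y,1),(y',2))=1,\\
 d^2((y,i),x)=\tfrac9{25}+\ell_{|x|}\chi_x(y),
 \end{gathered}
\]
where the last term is zero for infinite $x$. Distances between $\mathcal W$ and $\mathcal Y$ lie in $(1/2,1)$, and the square root is $1$-Lipschitz on $[1/4,\infty)$. The triangle inequality therefore follows from two facts: $\ell_{|x|}+\ell_{|x'|}\le2\ell_{j(x,x')}$, and $\chi_x(y)\ne\chi_x(y')$ implies $j(y,y')\le|x|$. The space is compact and doubling, being the union of three binary ultrametric spaces with geometrically decreasing distances.

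Put $j=\lfloor(\log_2n)/10\rfloor$, $J=2^j$ and $\theta^2=(\log J)/(2n)$. For each of the $J$ words $x$ of length $j$, let $dP_x=(1+\theta\chi_x)\,dP_0$. Under $P_0$ and under each $P_x$, every point of $\mathcal Y$ has risk at least $1/2$. Every word has risk $9/25$, except that $F_{P_x}(x)=9/25+\theta\ell_j$. Thus
\[
 M_{P_0}=\mathcal W,\qquad M_{P_x}=\mathcal W\setminus\{x\},\qquad d(x,M_{P_x})=2\ell_j\ge\tfrac1{10}n^{-1/10}.
\]
For large $n$, we have $R_{P_x}(t)=M_{P_x}$ whenever $t<\theta/2$, and $\theta/2>\tfrac1{10}(n^{-1}\log n)^{1/2}$.

By orthogonality, the $\chi^2$-divergence of the mixture $J^{-1}\sum_xP_x^{\otimes n}$ from $P_0^{\otimes n}$ is
\[
 \{(1+\theta^2)^n-1\}/J\le J^{-1/2}\to0 .
\]
Honesty at $P_0$ now gives $J^{-1}\sum_x\pr_{P_x}(\mathcal W\subseteq\widetilde C_n)\ge1-\alpha-o(1)$. Take $P^{(n)}=P_x$ for a word $x$ that maximizes this probability.
\end{proof}

\subsection{Failure of the Donsker condition on the sphere}\label{sec:sphere}

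Let $P$ be uniform on the equator of the unit sphere $S^2$. Fix $q$ on the equator, and let $r_t$ lie at latitude $t$ on the same meridian. If $y$ is on the equator at distance $s$ from the antipode of $q$, then
\[
 f_q(y)-f_{r_t}(y)=(a-s)(2\pi-a-s),\qquad a=\arccos(\cos t\cos s).
\]
As $t\downarrow0$, this contrast is $O\{\min(t,t^2/s)\}$ uniformly in $s$, and it is at least $t$ for $s\le t/2$. Its mean is therefore $O\{t^2\log(1/t)\}$, while its standard deviation is of order $t^{3/2}$.

The centred and standardized contrasts thus tend to zero almost surely, although each has unit norm. They have no convergent subsequence in $L^2(P)$. Hence the class of all normalized contrasts is not totally bounded, and Assumption~1 of \citet{Miy} fails for this law. Corollary~\ref{cor:all} still applies to it.

\end{document}
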